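\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\gldim{\operatorname{gldim}}
\def\GK{\operatorname{GKdim}}
\def\Tr{\operatorname{Tr}}
\def\fp{\operatorname{fp}}
\def\op{\mathrm{op}}
\def\fm{{\mathfrak m}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Noetherianity of Quantum Projective Spaces]{Noetherianity of Quantum Projective Spaces Containing Noncommutative Curves or Surfaces}
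\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that every Artin--Schelter regular algebra of finite Gelfand--Kirillov dimension is noetherian. We prove this for a regular algebra $S$ with $\gldim S=\GK S=d$ in two cases: when $S$ has a regular normal sequence of length $d-2$, and when it has one of length $d-3$ whose factor algebra has a quasi-Frobenius quotient ring. In particular, such an algebra with $d=4$ is noetherian as soon as it contains an integral quadric, or an integral hypersurface of any degree. No classification and no point schemes are used.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $k$ is an arbitrary field, and connected graded $k$-algebras are finitely generated. The homogeneous coordinate algebras of quantum projective spaces are taken from the following class.

\begin{definition}
A connected graded algebra $S$ is {\it AS-regular of dimension $d$} if
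\begin{enumerate}
\item $\gldim S=d<\infty$, and
\item $\Ext^q_S(k,S)=0$ for $q\neq d$, and $\Ext^d_S(k,S)\cong k(\ell)$ for some $\ell\in\ZZ$.
\end{enumerate}
Growth conditions will be stated separately, and $S$ is not assumed to be noetherian.
\end{definition}

A noetherian AS-regular algebra $S$ of dimension $d$, generated in degree $1$ and with Hilbert series $(1-t)^{-d}$, is called a {\it quantum polynomial algebra}. Hu, Matsuno and Mori \cite{HMM} set out to classify the noncommutative quadric hypersurfaces $S/(f)$, where $S$ is such an algebra and $f\in S_2$ is regular and normal. Conics are treated in \cite{HMM,HMW}, and quadric surfaces in \cite{SV,MUW}. In all this work the noetherian property of $S$ is a hypothesis. One expects it to be automatic.

\begin{conjecture}[{see \cite{AS,R}}]\label{conj}
An AS-regular algebra of finite Gelfand--Kirillov dimension is noetherian.
\end{conjecture}

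For $d\leq 3$ this follows from the classification in \cite{AS,ATV1,St1,St2}. For $d\geq 4$ it has been checked family by family; see \cite{LPWZ}, and \cite{I} for the present state of the Koszul case with $d=4$. The usual method is to factor out normal elements until one reaches an algebra that can be {\it recognized} as noetherian. This may be a finite dimensional algebra \cite{CV}, a regular algebra of dimension $3$ \cite{LSV}, or a twisted homogeneous coordinate ring \cite{ATV1,SS}. We show that nothing has to be recognized once the factor algebra is a curve, and that only its quotient ring matters once it is a surface.

\begin{theorem}[Theorem \ref{thm.S}]\label{thm.intro}
Let $S$ be an AS-regular algebra with $\gldim S=\GK S=d$, let $g_1,\dots,g_c$ be a regular normal sequence in $S$, and let $A=S/(g_1,\dots,g_c)$. Suppose that either
\begin{enumerate}
\item (curve case) $c=d-2$, or
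\item (surface case) $c=d-3$ and $A$ has a quasi-Frobenius classical quotient ring.
\end{enumerate}
Then $S$ is a noetherian, Auslander regular, Cohen--Macaulay domain. For $c=d-3$, the condition on $A$ is also necessary for this conclusion.
\end{theorem}

The condition in (2) holds if $A$ is a domain, or more generally a semiprime Goldie ring. The surface may be singular, and there is no restriction on the degrees of the $g_i$ or of the generators of $S$. In the first open dimension, we obtain the conclusion of Theorem \ref{thm.intro} in the following cases (Corollary \ref{cor.four}).

\begin{center}
\begin{tabular}{|c|c|c|}\hline
$A$ & Geometric meaning & Condition on $A$\\ \hline\hline
$S/(g_1,g_2)$ & a complete intersection curve & none\\ \hline
$S/(f)$, $\deg f=2$ & an integral quadric surface & a domain\\ \hline
$S/(g)$ & a reduced surface of any degree & semiprime Goldie\\ \hline
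\end{tabular}
\end{center}

We prove more generally that Gorenstein curves and surfaces in a regular algebra are noetherian under the same hypotheses, whether or not they are complete intersections (Theorem \ref{thm.A}). The starting point is the following criterion, which holds in every dimension and for any growth.

\begin{theorem}[Theorem \ref{thm.crit}]
A finitely generated graded module $M$ over an AS-regular algebra $S$ of dimension $d$ has a finite resolution by finitely generated free modules if and only if each graded piece of $\Ext^q_S(M,S)$ is finite dimensional for every $q<d$.
\end{theorem}

In geometric terms, Serre's finiteness theorem for a sheaf implies Serre's vanishing theorem for it. The proof is an induction modelled on Mumford's treatment of regularity \cite[Lecture 14]{M}. Spectral sequences of the same kind were used for noetherian algebras by J{\o}rgensen \cite{J}. The criterion shows that $A$ is graded coherent (Theorem \ref{thm.coh}), which extends a theorem of Piontkovski \cite{P} on regular algebras of dimension $2$. To pass from coherent to noetherian, we adapt the multiplicity arguments that Artin, Tate and Van den Bergh \cite{ATV2} developed for noetherian regular algebras.

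We do not prove Conjecture \ref{conj} in full, even for $d=4$. We cannot produce normal elements, and we cannot show that the condition on $A$ in the surface case always holds. Remark \ref{rem.left} describes where the method stops.

\section{Preliminaries}

Let $R$ be a connected graded algebra and $\fm=R_{\geq 1}$. Modules are graded right modules unless stated otherwise, and left modules are identified with $R^{\op}$-modules. We put $M(j)_i=M_{i+j}$. The symbol $\Ext^q_R(M,N)$ denotes the direct sum over $j\in\ZZ$ of the extension groups of $M$ by $N(j)$ in the graded category. We write $DM$ for the graded $k$-dual of $M$.

A module $M$ is {\it locally finite} if $\dim_kM_i<\infty$ for all $i$, and it is {\it bounded above} if $M_i=0$ for $i\gg0$. It is {\it torsion} if every element generates a finite dimensional submodule. It is {\it perfect} if it has a finite resolution by finitely generated free modules. If two terms of a short exact sequence are perfect, then so is the third. The algebra $R$ is right noetherian if and only if all its graded right ideals are finitely generated.

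\begin{lemma}[{\cite[Proposition 3.1]{SZ}}]\label{lem.SZ}
Let $S$ be AS-regular of dimension $d$. Then $k$ is perfect on both sides, and $S^{\op}$ is AS-regular with the same $d$ and $\ell$. Moreover, $H_S(t)=1/p(t)$ for a polynomial $p\in\ZZ[t]$ with $p(t^{-1})=(-1)^dt^{-\ell}p(t)$.
\end{lemma}

It follows that a finite dimensional $S$-module $L$ is perfect, that $\Ext^q_S(L,S)=0$ for $q\neq d$, and that $\dim_k\Ext^d_S(L,S)=\dim_kL$.

\begin{definition}
Let $S$ be AS-regular of dimension $d$. A graded factor algebra $A$ of $S$ is a {\it Gorenstein quotient of dimension $n$} if the following conditions hold, together with their left-hand versions:
\begin{enumerate}
\item $A$ is perfect as a right $S$-module;
\item $\Ext^q_S(A,S)=0$ for $q\neq d-n$, and $\Ext^{d-n}_S(A,S)\cong A(e)$ as right $A$-modules for some $e\in\ZZ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem.rees}
Let $A$ be a Gorenstein quotient of $S$ of dimension $n$. For every $A$-module $M$, there are isomorphisms of graded vector spaces
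$$\Ext^{i+d-n}_S(M,S)\cong\Ext^i_A(M,A)(e)\qquad(i\in\ZZ).$$
In particular, $\Ext^i_A(M,A)=0$ for $i>n$. If $M\neq0$ is finite dimensional, then $\Ext^i_A(M,A)\neq0$ exactly for $i=n$.
\end{lemma}

\begin{proof}
We have $\RHom_S(M,S)\cong\RHom_A(M,\RHom_S(A,S))$.
\end{proof}

A sequence $g_1,\dots,g_c$ of homogeneous elements of positive degree is a {\it regular normal sequence} if each $g_i$ is regular and normal modulo $(g_1,\dots,g_{i-1})$.

\begin{lemma}\label{lem.ci}
Let $g_1,\dots,g_c$ be a regular normal sequence in an AS-regular algebra $S$ of dimension $d$. Then $A=S/(g_1,\dots,g_c)$ is a Gorenstein quotient of dimension $d-c$, and $H_A(t)=H_S(t)\prod_i(1-t^{\deg g_i})$.
\end{lemma}

\begin{proof}
We use induction on $c$. Put $R=S/(g_1,\dots,g_{c-1})$ and $s=\deg g_c$. The exact sequence $0\to R(-s)\to R\to A\to0$ gives the Hilbert series of $A$ and shows that $A$ is perfect over $S$. It also gives $\RHom_R(A,R)\cong A(s)[-1]$ as right $A$-modules, since twisting a free module by an automorphism leaves it free. Now apply Lemma \ref{lem.rees} to $R$. The left-hand conditions are symmetric.
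\end{proof}

\begin{definition}
Let $R$ be a noetherian connected graded algebra of finite injective dimension on both sides, and put $j(M)=\inf\{i\mid\Ext^i_R(M,R)\neq0\}$. In the following, $M$ runs over the nonzero finitely generated left and right modules.
\begin{enumerate}
\item $R$ is {\it Auslander--Gorenstein} if $j(N)\geq i$ for every submodule $N$ of $\Ext^i_R(M,R)$. If also $\gldim R<\infty$, then $R$ is {\it Auslander regular}.
\item $R$ is {\it Cohen--Macaulay} if $j(M)+\GK M=\GK R$.
\end{enumerate}
\end{definition}

These conditions may be tested on graded modules \cite[Sections 3 and 5]{L}.

By a {\it quotient ring} we mean the two-sided classical ring of fractions with respect to all regular elements. A ring is {\it quasi-Frobenius} if it is artinian and self-injective on both sides. A semiprime (left and right) Goldie ring has a semisimple quotient ring. A domain of finite Gelfand--Kirillov dimension is an Ore domain \cite[Chapter 4]{KL}, so it is an example.

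We collect the remaining results that we quote.

\begin{lemma}\label{lem.quote}
Let $R$ be a connected graded algebra.
\begin{enumerate}
\item {\rm(\cite[Proposition 5.1]{KL})} If $a\in R$ is regular, then $\GK R/aR\leq\GK R-1$.
\item {\rm(\cite{SSW})} If $\GK R\leq1$, then the prime radical of $R$ is nilpotent, and the factor ring by it is noetherian and finite over its center.
\item {\rm(\cite[Lemma 8.2]{ATV1}, \cite[Theorem 5.10]{L})} Let $g$ be a regular normal homogeneous element of positive degree. If $R/(g)$ is noetherian, then so is $R$. If $R/(g)$ is moreover Auslander--Gorenstein and Cohen--Macaulay, then so is $R$.
\item {\rm(\cite[Theorem 4.8]{L})} If $R$ is noetherian and Auslander regular, then it is a domain.
\item {\rm(\cite[Section 6]{ASZ})} If $R$ is noetherian, Auslander--Gorenstein and Cohen--Macaulay, then it has a quasi-Frobenius quotient ring.
\end{enumerate}
\end{lemma}

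\section{Finiteness of $\Ext^q_S(M,S)$}

In this section, $S$ is any AS-regular algebra of dimension $d$, and we characterize its perfect modules. For an $S$-module $M$, put
$$T_q(M):=\Tor^S_q(M,DS).$$
This is a right $S$-module through the right action on the bimodule $DS$. Since $S$ is locally finite, adjunction gives
\begin{equation}\label{eq.dual}
DT_q(M)\cong\Ext^q_S(M,S).
\end{equation}
The module $T_q(M)$ is a subquotient of a direct sum of shifts of $DS$, and $DS$ is torsion. Hence {\it $T_q(M)$ is torsion}, for every $M$.

\begin{lemma}\label{lem.top}
For every $S$-module $M$ and every $j$, we have $\dim_kT_d(M)_j\leq\dim_kM_{j-\ell}$.
\end{lemma}

\begin{proof}
Let $L$ be a finite dimensional left module, and put $L^\vee=\Ext^d_{S^{\op}}(L,S)$. The dual of a finite free resolution of $L$ of length $d$ is a free resolution of $L^\vee$, so
$$\Tor_d^S(M,L)\cong\Hom_S(L^\vee,M).$$
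Take $L=L_r:=D(S/S_{\geq r})$, whose socle is $k$ in degree $0$. By the displayed formula and its left-hand version,
$$\Hom_S(L_r^\vee,k)\cong\Tor_d^S(k,L_r)\cong\Hom_{S^{\op}}(k(\ell),L_r)\cong k(-\ell).$$
Thus $L_r^\vee$ is generated by one element of degree $-\ell$, and $\Tor_d^S(M,L_r)_j$ embeds in $M_{j-\ell}$. Since $DS=\bigcup_rL_r$, the result follows.
\end{proof}

\begin{lemma}\label{lem.tors}
Let $T$ be a locally finite torsion $S$-module. If $T/T\fm$ is bounded above, then so is $T$.
\end{lemma}

\begin{proof}
Suppose that $S$ is generated in degrees at most $s$, and that $(T/T\fm)_j=0$ for $j>j_0$. By induction on the degree, $T_{>j_0}$ lies in the submodule generated by $T_{j_0-s+1}\oplus\cdots\oplus T_{j_0}$. This submodule is finitely generated and torsion, so it is finite dimensional.
\end{proof}

\begin{theorem}\label{thm.crit}
A finitely generated $S$-module $M$ is perfect if and only if $\Ext^q_S(M,S)$ is locally finite for every $q<d$. In this case, $\Ext^d_S(M,S)$ is finite dimensional.
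\end{theorem}

\begin{proof}
If $M$ is perfect, then each $\Ext^q_S(M,S)$ is locally finite and bounded below. By Lemma \ref{lem.top} and \eqref{eq.dual}, $\Ext^d_S(M,S)$ is also bounded above, so it is finite dimensional.

Conversely, assume the condition, and write $T_q=T_q(M)$. By \eqref{eq.dual} and Lemma \ref{lem.top}, every $T_q$ is locally finite. Let $F\to M$ be a free resolution of length at most $d$, and let $P\to k$ be a finite resolution of the left module $k$ by finitely generated free modules. We have $D\Tor^S_p(DS,k)\cong\Ext^p_{S^{\op}}(k,S)$. So the complex $DS\otimes_SP$ has homology only in degree $d$, where it is $k(-\ell)$. The double complex $F\otimes_SDS\otimes_SP$ therefore gives a spectral sequence
\begin{equation}\label{eq.ss}
E^2_{pq}=\Tor^S_p(T_q,k)\ \Longrightarrow\ \Tor^S_{p+q-d}(M,k)(-\ell).
\end{equation}
The terms of $P$ are finitely generated. Hence, if $T_q$ is bounded above, then so is $E^2_{pq}$ for every $p$.

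We show by induction on $q$, for $0\leq q\leq d$, that $T_q$ is bounded above. Suppose that this holds for all smaller indices, and consider $E^2_{0q}=T_q/T_q\fm$. No differential leaves this position. The differentials entering it start at subquotients of $E^2_{r,q-r+1}$ with $r\geq2$, and these are bounded above. The limit $E^\infty_{0q}$ is a subquotient of $\Tor^S_{q-d}(M,k)(-\ell)$, which is zero for $q<d$ and finite dimensional for $q=d$. Thus $T_q/T_q\fm$ is bounded above, and so is $T_q$ by Lemma \ref{lem.tors}.

By \eqref{eq.ss}, every $\Tor^S_i(M,k)$ is now bounded above. It is also locally finite and bounded below, being a subquotient of $M\otimes_SP_i$. So it is finite dimensional, and the minimal free resolution of $M$ is finite with finitely generated terms.
\end{proof}

\begin{corollary}
An AS-regular algebra $S$ is right noetherian if and only if $\Ext^q_S(S/I,S)$ is locally finite for every graded right ideal $I$ and every $q<d$.
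\end{corollary}

\section{Coherence of $A$}

In this section, $A$ is a Gorenstein quotient of $S$ of dimension $n$. We show that its finitely presented modules form an abelian category, and we set up a multiplicity on it. For an $A$-module $M$, write
$$E^iM:=\Ext^i_A(M,A),\qquad M^*:=E^0M.$$
We use the same notation for left modules.

\begin{theorem}\label{thm.coh}
Suppose that $n\leq2$, or that $n=3$ and $A$ has an artinian quotient ring $Q$. Then every finitely presented $A$-module is perfect over $S$, and $A$ is graded coherent on both sides.
\end{theorem}

\begin{proof}
Let $0\to N\to F_1\to F_0\to M\to0$ be exact, with $F_0,F_1$ finitely generated free $A$-modules. By Theorem \ref{thm.crit} and Lemma \ref{lem.rees}, $M$ is perfect over $S$ provided that $E^iM$ is locally finite for $i<n$. This holds for $i=0,1$, since $E^iM$ is then a subquotient of $F_i^*$.

Let $n=3$. Then $E^2M$ is a factor module of $N^*$. Since $NQ\subset F_1\otimes_AQ$ has finite length, there is a finitely generated graded submodule $N_0\subset N$ with $N_0Q=NQ$. For each $x\in N$, there is a regular element $a$ with $xa\in N_0$. So a homomorphism $N\to A$ that vanishes on $N_0$ is zero. Hence $N^*$ embeds in $N_0^*$, which is locally finite.

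Thus $M$ is perfect over $S$. So are $F_0$ and $F_1$, and hence so is $N$. In particular, $N$ is finitely generated, which means that $A$ is right graded coherent. The left-hand statement is symmetric.
\end{proof}

From now on we assume the following, which is left-right symmetric.

\medskip
\noindent(H)\quad $\GK A=n$, and either $n=2$, or $n=3$ and $A$ has a quasi-Frobenius quotient ring $Q$.
\medskip

Let $\fp A$ be the category of finitely presented $A$-modules. By Theorem \ref{thm.coh}, it is abelian and $E^i$ maps it to $\fp A^{\op}$. By Theorem \ref{thm.crit}, $E^nM$ is finite dimensional for $M\in\fp A$. Each statement below will be used for both left and right modules.

Every $M\in\fp A$ is perfect over $S$, so $H_M(t)=q_M(t)/p(t)$ with $q_M\in\ZZ[t^{\pm1}]$. The coefficients of $H_M$ are nonnegative and grow polynomially. For $M\neq0$, it follows that $\GK M$ is the order of the pole of $H_M$ at $t=1$ (cf.\ \cite[Section 2]{ATV2}). We put $\GK0=-\infty$. If $\GK M\leq m$, where $m\geq0$, define
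$$e_m(M):=\lim_{t\to1}(1-t)^mH_M(t)\geq0.$$
This number is additive on short exact sequences, and it vanishes if and only if $\GK M<m$. Write $p(t)=(1-t)^rp_1(t)$ with $p_1\in\ZZ[t]$ and $p_1(1)\neq0$. Then
\begin{equation}\label{eq.disc}
e_m(M)\in p_1(1)^{-1}\ZZ.
\end{equation}

\begin{lemma}\label{lem.mult}
Let $M\in\fp A$.
\begin{enumerate}
\item If $M$ and all $E^iM$ have Gelfand--Kirillov dimension at most $m$, then
$$e_m(M)=\sum_i(-1)^{n-m-i}e_m(E^iM).$$
\item If $M$ is infinite dimensional and $E^iM$ is finite dimensional for all $i\neq j$, then $\GK M\equiv n-j\pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dualizing a finite free resolution of $M$ over $S$ gives
$$\sum_q(-1)^qH_{\Ext^q_S(M,S)}(t)=q_M(t^{-1})/p(t).$$
By Lemmas \ref{lem.SZ} and \ref{lem.rees}, this is the identity of rational functions
$$\sum_i(-1)^iH_{E^iM}(t)=(-1)^nt^{e-\ell}H_M(t^{-1}).$$
Multiplying by $(1-t)^m$ and letting $t\to1$ gives (1). In (2), the identity shows that $M$ and $E^jM$ have the same Gelfand--Kirillov dimension $m\geq1$. Then (1) reads $e_m(M)=(-1)^{n-m-j}e_m(E^jM)$, and both multiplicities are positive.
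\end{proof}

For a finite presentation $F_1\to F_0\to M\to0$, let $\Tr M$ be the cokernel of $F_0^*\to F_1^*$. Recall from \cite{AB} the exact sequence
\begin{equation}\label{eq.AB}
0\to E^1\Tr M\to M\to M^{**}\to E^2\Tr M\to0.
\end{equation}

\begin{lemma}\label{lem.dual}
Let $M\in\fp A$ and $N=M^*$.
\begin{enumerate}
\item If $n=2$, then $E^iN=0$ for $i\geq1$. If $n=3$, then $E^1N$ is finite dimensional and $E^iN=0$ for $i\geq2$.
\item If $N\neq0$, then $N$ is infinite dimensional and $\GK N\equiv n\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exact sequence $0\to N\to F_0^*\to F_1^*\to\Tr M\to0$ gives $E^iN\cong E^{i+2}\Tr M$ for $i\geq1$, which proves (1). By Lemma \ref{lem.rees}, a free module has no nonzero finite dimensional submodule. So (2) follows from (1) and Lemma \ref{lem.mult} (2).
\end{proof}

\section{Noetherianity of $A$ and $S$}

In this section, we prove the main theorems. We keep the hypothesis (H) until Theorem \ref{thm.A}. The key step is to establish, for all $M\in\fp A$,
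\begin{align}
&\GK E^iM\leq n-i\quad\text{for all } i,\tag{a}\\
&E^iM=0\quad\text{for } i<n-\GK M.\tag{b}
\end{align}
We already know (a) for $i=0$ and for $i\geq n$. We know (b) for finite dimensional $M$ by Lemma \ref{lem.rees}.

\begin{proposition}\label{prop.curve}
If $n=2$, then {\rm(a)} and {\rm(b)} hold.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.mult} (1) and Lemma \ref{lem.dual} (1),
$$e_2(M)+e_2(E^1M)=e_2(M^*)=e_2(M^{**}).$$
By \eqref{eq.AB}, the map $M\to M^{**}$ has finite dimensional cokernel, so $e_2(M^{**})\leq e_2(M)$. Hence $e_2(E^1M)=0$, which proves (a). We also get $e_2(M^*)=e_2(M)$. If $\GK M\leq1$, then $\GK M^*\leq1$, so $M^*=0$ by Lemma \ref{lem.dual} (2). This proves (b).
\end{proof}

For surfaces, we first exclude very small components.

\begin{lemma}\label{lem.pure}
If $n=3$, then $A$ has no nonzero graded left or right ideal of Gelfand--Kirillov dimension at most $1$.
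\end{lemma}

\begin{proof}
Suppose that $a\neq0$ is homogeneous and $\GK Aa\leq1$. Put $J=AaA$, and let $I$ be the left annihilator of $J$, a graded two-sided ideal. Since $Q$ is artinian, $JQ=b_1aQ+\cdots+b_raQ$ for some homogeneous $b_i\in A$. So $I$ is the intersection of the left annihilators of the elements $b_ia$. Hence $A/I$ embeds in a finite direct sum of shifts of $Aa$, and $\GK A/I\leq1$.

By Lemma \ref{lem.quote} (2), $I$ contains a finite product of primes minimal over $I$, and these primes are graded. Since $Ia=0$, one of them, say $\mathfrak p$, annihilates a nonzero homogeneous element of $A$ from the left. Regard $R=A/\mathfrak p$ as a left module. Then $R^*\neq0$, so $R$ is infinite dimensional.

By Lemma \ref{lem.quote} (2), the prime algebra $R$ has a nonzero homogeneous central element $z$ of positive degree. By Lemma \ref{lem.quote} (1), $R/Rz$ is finite dimensional, so $E^0(R/Rz)=E^1(R/Rz)=0$. Thus $z$ induces a bijective map $R^*\to R^*$ of positive degree. This is impossible, since $R^*\subset A$ is nonzero and bounded below. The argument for right ideals is symmetric.
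\end{proof}

\begin{proposition}\label{prop.surf}
If $n=3$, then {\rm(a)} and {\rm(b)} hold.
\end{proposition}

\begin{proof}
{\it Step 1: $\GK E^iM\leq2$ for $i\geq1$.} By coherence, $M$ has a resolution by finitely generated free $A$-modules. Since $Q$ is flat over $A$ on both sides and self-injective,
$$Q\otimes_AE^iM\cong\Ext^i_Q(M\otimes_AQ,Q)=0.$$
So each of the finitely many generators of $E^iM$ is annihilated by a regular element, and Lemma \ref{lem.quote} (1) applies.

{\it Step 2: if $\GK M\leq2$, then $M^*=0$.} By Step 1 and Lemma \ref{lem.mult} (1), $e_3(M^*)=e_3(M)=0$. If $M^*\neq0$, then $\GK M^*=1$ by Lemma \ref{lem.dual} (2). Since $M^*$ embeds in a free module, this contradicts Lemma \ref{lem.pure}.

For the remaining steps, choose an exact sequence $0\to K\to F\to M\to0$ with $F$ finitely generated and free.

{\it Step 3: $\GK E^2M\leq1$.} Since $K\subset F$, the map $K\to K^{**}$ is injective. Its cokernel is $C=E^2\Tr K$ by \eqref{eq.AB}, so $\GK C\leq2$ and $C^*=0$ by Steps 1 and 2. Consider the exact sequence
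$$K^{***}\to K^*\to E^1C\to E^1(K^{**})\to E^1K\to E^2C.$$
The first map is split surjective, and $E^1(K^{**})$ is finite dimensional by Lemma \ref{lem.dual} (1). Hence $E^1C$ is finite dimensional. Lemma \ref{lem.mult} (1) with $m=2$ now gives $e_2(C)=-e_2(E^2C)$, so both sides vanish. Thus $\GK E^2C\leq1$, and the same bound holds for $E^1K\cong E^2M$. This completes the proof of (a).

{\it Step 4: if $\GK M\leq1$, then $X:=E^1M$ is zero.} By Steps 2 and 3 and Lemma \ref{lem.mult} (1), $e_2(X)=e_2(M)=0$. So $\GK X\leq1$, and $X^*=0$ by Step 2. Since $M^*=0$, there is an exact sequence
$$0\to F^*\to K^*\to X\to0.$$
By Lemma \ref{lem.dual} (1), it follows that $E^iX=0$ for $i\geq2$. Suppose that $X\neq0$. Since $E^3X=0$, the module $X$ is infinite dimensional, so $\GK X=1$. But $\GK X$ is even by Lemma \ref{lem.mult} (2) with $j=1$. This contradiction completes the proof of (b).
\end{proof}

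\begin{theorem}\label{thm.A}
Let $A$ be a Gorenstein quotient of dimension $n$ of an AS-regular algebra, with $\GK A=n$. Suppose that $n=2$, or that $n=3$ and $A$ has a quasi-Frobenius quotient ring. Then $A$ is noetherian, Auslander--Gorenstein and Cohen--Macaulay.
\end{theorem}

\begin{proof}
Propositions \ref{prop.curve} and \ref{prop.surf} give (a) and (b). Together with Lemma \ref{lem.mult} (1), they show that
\begin{equation}\label{eq.e}
e_m(K)=e_m(E^{n-m}K)\qquad\text{for } K\in\fp A\text{ with }\GK K\leq m\leq n.
\end{equation}

Let $I_1\subset I_2\subset\cdots$ be finitely generated graded right ideals. Put $M_j=A/I_j$ and $K_j=I_{j+1}/I_j$; these lie in $\fp A$. Suppose that $\GK K_j\leq m$ for all $j\gg0$, where $0\leq m\leq n$, and put $i=n-m$. For such $j$, we have $E^{i-1}K_j=0$ by (b), so the sequence
$$0\to E^iM_{j+1}\to E^iM_j\to E^iK_j\to E^{i+1}M_{j+1}$$
is exact. By (a), the first three terms have Gelfand--Kirillov dimension at most $m$, and the last has smaller dimension. Hence, by \eqref{eq.e},
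$$e_m(E^iM_j)-e_m(E^iM_{j+1})=e_m(E^iK_j)=e_m(K_j)\geq0.$$
The numbers $e_m(E^iM_j)$ are nonnegative and lie in the discrete set \eqref{eq.disc}, so they are eventually constant. Thus $\GK K_j<m$ for $j\gg0$.

Applying this successively for $m=n,n-1,\dots,0$, we get $K_j=0$ for $j\gg0$. So every graded right ideal of $A$ is finitely generated, and $A$ is right noetherian. By symmetry, it is left noetherian.

Every finitely generated module now lies in $\fp A$, and $A$ has injective dimension $n$ by Lemma \ref{lem.rees}. By (b) and \eqref{eq.e}, $j(M)=n-\GK M$ for $M\neq0$, so $A$ is Cohen--Macaulay. If $N\subset E^iM$, then $\GK N\leq n-i$ by (a), so $j(N)\geq i$.
\end{proof}

\begin{theorem}\label{thm.S}
Let $S$ be an AS-regular algebra with $\gldim S=\GK S=d$, let $g_1,\dots,g_c$ be a regular normal sequence in $S$, and let $A=S/(g_1,\dots,g_c)$.
\begin{enumerate}
\item If $c=d-2$, then $S$ is a noetherian, Auslander regular, Cohen--Macaulay domain.
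\item If $c=d-3$, then the same conclusion holds if and only if $A$ has a quasi-Frobenius quotient ring.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem.ci}, $A$ is a Gorenstein quotient of dimension $n=d-c$, and comparing poles at $t=1$ gives $\GK A=n$. So (1) and the ``if'' part of (2) follow from Theorem \ref{thm.A} and Lemma \ref{lem.quote} (3), (4).

Conversely, suppose that $S$ is noetherian, Auslander regular and Cohen--Macaulay. For a finitely generated $S$-module $M\neq0$, we have $j_S(M)=d-\GK M$ and $\GK\Ext^q_S(M,S)\leq d-q$. By Lemma \ref{lem.rees}, the corresponding statements hold over $A$ with $n$ in place of $d$. So $A$ is Auslander--Gorenstein and Cohen--Macaulay, and Lemma \ref{lem.quote} (5) applies.
\end{proof}

\begin{corollary}\label{cor.four}
Let $S$ be an AS-regular algebra with $\gldim S=\GK S=4$. Then $S$ is a noetherian, Auslander regular, Cohen--Macaulay domain if either
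\begin{enumerate}
\item $S$ has a regular normal sequence of length $2$, or
\item $S$ has a regular normal homogeneous element $g$ of positive degree such that $S/(g)$ is a domain, or more generally a semiprime Goldie ring.
\end{enumerate}
\end{corollary}

In particular, let $S$ be AS-regular of dimension $4$, generated in degree $1$, with $H_S(t)=(1-t)^{-4}$. Let $f\in S_2$ be a regular normal element such that $S/(f)$ is a domain. Then $S$ is automatically a quantum polynomial algebra in the sense of \cite{HMM}, and it satisfies the additional standing hypothesis $(*)$ of \cite{MUW}.

\begin{example}
The $4$-dimensional Sklyanin algebra is AS-regular and has a regular sequence of two central quadrics \cite{SS}. Given these two facts, Corollary \ref{cor.four} (1) shows that it is noetherian without identifying the factor algebra. Likewise, Theorem \ref{thm.S} shows, without any classification, that an AS-regular algebra with $\gldim S=\GK S=3$ is noetherian if it contains a conic or is a domain.
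\end{example}

\begin{example}
Neither the growth condition nor the Gorenstein condition can be dropped from Theorem \ref{thm.S} (1), even when $c=0$. For $r\geq3$, the algebra $k\langle x_1,\dots,x_r\rangle/(\sum_ix_ix_{r+1-i})$ is AS-regular of dimension $2$ and is not noetherian \cite{Z}, although it is graded coherent by Theorem \ref{thm.coh}. The algebra $k\langle x,y\rangle/(xy)$ has global dimension and Gelfand--Kirillov dimension $2$, and it is not noetherian.
\end{example}

\begin{remark}\label{rem.left}
Let $S$ be an AS-regular domain of dimension $4$ and of finite Gelfand--Kirillov dimension, possibly without normal elements. For a finitely presented module $M$, the proof of Theorem \ref{thm.coh} shows that $\Ext^q_S(M,S)$ is locally finite for $q\leq2$. By Theorem \ref{thm.crit}, $S$ is right graded coherent if and only if $\Ext^3_S(M,S)$ is locally finite for every such $M$. We do not know how to prove this last condition in general.
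\end{remark}

\begin{thebibliography}{LPWZ}

\bibitem[ASZ]{ASZ} K. Ajitabh, S. P. Smith and J. J. Zhang, {\it Auslander--Gorenstein rings}, Comm. Algebra 26 (1998), 2159--2180.

\bibitem[AS]{AS} M. Artin and W. F. Schelter, {\it Graded algebras of global dimension 3}, Adv. Math. 66 (1987), 171--216.

\bibitem[ATV1]{ATV1} M. Artin, J. Tate and M. Van den Bergh, {\it Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990, 33--85.

\bibitem[ATV2]{ATV2} M. Artin, J. Tate and M. Van den Bergh, {\it Modules over regular algebras of dimension 3}, Invent. Math. 106 (1991), 335--388.

\bibitem[AB]{AB} M. Auslander and M. Bridger, {\it Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).

\bibitem[CV]{CV} T. Cassidy and M. Vancliff, {\it Generalizations of graded Clifford algebras and of complete intersections}, J. Lond. Math. Soc. 81 (2010), 91--112.

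\bibitem[HMM]{HMM} H. Hu, M. Matsuno and I. Mori, {\it Noncommutative conics in Calabi-Yau quantum projective planes}, arXiv preprint, April 2021.

\bibitem[HMW]{HMW} H. Hu, I. Mori and W. Wu, {\it Classification of noncommutative central conics}, arXiv:2602.03236.

\bibitem[I]{I} C. Ingalls, {\it A classification of four-dimensional Koszul Artin-Schelter regular algebras whose Nakayama automorphism has distinct eigenvalues}, arXiv:2612.06596.

\bibitem[J]{J} P. J{\o}rgensen, {\it Linear free resolutions over non-commutative algebras}, Compos. Math. 140 (2004), 1053--1058.

\bibitem[KL]{KL} G. R. Krause and T. H. Lenagan, {\it Growth of algebras and Gelfand--Kirillov dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem[LSV]{LSV} L. Le Bruyn, S. P. Smith and M. Van den Bergh, {\it Central extensions of three-dimensional Artin-Schelter regular algebras}, Math. Z. 222 (1996), 171--212.

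\bibitem[L]{L} T. Levasseur, {\it Some properties of non-commutative regular graded rings}, Glasgow Math. J. 34 (1992), 277--300.

\bibitem[LPWZ]{LPWZ} D.-M. Lu, J. H. Palmieri, Q.-S. Wu and J. J. Zhang, {\it Regular algebras of dimension 4 and their $A_\infty$-Ext-algebras}, Duke Math. J. 137 (2007), 537--584.

\bibitem[MUW]{MUW} I. Mori, K. Ueyama and W. Wu, {\it Irreducible noncommutative quadrics}, arXiv:2606.24606.

\bibitem[M]{M} D. Mumford, {\it Lectures on curves on an algebraic surface}, Princeton Univ. Press, 1966.

\bibitem[P]{P} D. Piontkovski, {\it Coherent algebras and noncommutative projective lines}, J. Algebra 319 (2008), 3280--3290.

\bibitem[R]{R} D. Rogalski, {\it Artin-Schelter regular algebras}, arXiv:2307.03174.

\bibitem[SSW]{SSW} L. W. Small, J. T. Stafford and R. B. Warfield, {\it Affine algebras of Gelfand-Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. 97 (1985), 407--414.

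\bibitem[SS]{SS} S. P. Smith and J. T. Stafford, {\it Regularity of the four dimensional Sklyanin algebra}, Compos. Math. 83 (1992), 259--289.

\bibitem[SV]{SV} S. P. Smith and M. Van den Bergh, {\it Noncommutative quadric surfaces}, J. Noncommut. Geom. 7 (2013), 817--856.

\bibitem[St1]{St1} D. R. Stephenson, {\it Artin-Schelter regular algebras of global dimension three}, J. Algebra 183 (1996), 55--73.

\bibitem[St2]{St2} D. R. Stephenson, {\it Algebras associated to elliptic curves}, Trans. Amer. Math. Soc. 349 (1997), 2317--2340.

\bibitem[SZ]{SZ} D. R. Stephenson and J. J. Zhang, {\it Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. 125 (1997), 1593--1605.

\bibitem[Z]{Z} J. J. Zhang, {\it Non-Noetherian regular rings of dimension 2}, Proc. Amer. Math. Soc. 126 (1998), 1645--1653.

\end{thebibliography}

\end{document}
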